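\documentclass{cernrep}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\I}{{\cal I}}
\newcommand{\D}{{\cal D}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{Reconstructing the medium from the medium-induced gluon radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The spectrum of soft medium-induced gluons, differential in energy and transverse momentum, is shown to determine the complete time-dependent collision kernel of a transversely isotropic medium, at any opacity. We give a closed inversion formula at first order in opacity and, to all orders, a stability bound and a reconstruction which converges geometrically starting from the vacuum.
\end{abstract}

\section{Introduction}

A hard parton produced in a nucleus--nucleus collision crosses several fermi of matter which is expanding and cooling. The gluons it is induced to radiate \cite{BDMPSZ,Wiedemann,GLV} make it a probe of this matter. In the procedure described in the lectures \cite{Salgado}, their spectrum is computed in the harmonic approximation and the evolving medium is replaced by a static one \cite{SW} with transport coefficient
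\begin{equation}
\langle\hat q\rangle=\frac{2}{L^2}\int_0^L dt\,t\,\hat q(t)\, .
\label{eq:scaling}
\end{equation}
One number is then fitted. The geometry is an input, and an important one: the three geometries compared in Ref.~\cite{Salgado} give values between 1 and 15 GeV$^2$/fm.

The calculation of the spectrum in a {\it given} medium is by now well developed. The harmonic energy spectrum is known for any profile \cite{Arnold}. Realistic interactions can be included by expanding around the oscillator \cite{IOE}, numerically \cite{CHG,AAD}, or as an exact average over Gaussian scattering centres \cite{Poisson}. The scaling law (\ref{eq:scaling}) has been tested and refined \cite{Adhya}, and a power-law reference medium has been found to work better than a static one \cite{AADG}. There are also proposals to access the time structure of the plasma through decay and formation times \cite{time}, and non-parametric fits of the temperature dependence of $\hat q$ in a given hydrodynamical background \cite{Xie}.

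All these works go from a model of the medium to the radiation. To our knowledge, it has not been established whether the radiation fixes the medium when neither the profile nor the form of the interaction is assumed. The answer is not obvious, because scatterings within one formation time act coherently and the spectrum is a strongly non-linear functional of the density.

Here we solve this inverse problem for the spectrum of Ref.~\cite{Salgado} and for its fully resummed version \cite{AAD}. Instead of one average, we recover the rate of every momentum transfer at every time. This includes the density, the screening mass and the length. We borrow three general ideas from the theory of inverse problems for wave equations: reading a coefficient from the amplitude of a wave front \cite{Romanov}, controlling the remainder with an exponential weight \cite{BK}, and combining this weight with a projection to obtain a globally convergent iteration \cite{BBE}. The estimates needed for our problem are derived below.

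\section{The medium-induced gluon radiation in an arbitrary medium}

\subsection{The medium}

A massless eikonal parton with Casimir $C_R$ is produced at $t=0$. We suppose that there is no matter beyond some distance $L$, which need only be an upper bound on the true length, and we use units in which $L=1$. For a transverse vector ${\bf x}$ we write $r=|{\bf x}|$ and $u=r^2$.

Let $\gamma_t(d^2{\bf q})$ be the rate at which a gluon receives a momentum ${\bf q}$ at time $t$. It can be any non-negative, rotation-invariant measure on ${\bf q}\neq0$, measurable in $t$, such that
\begin{equation}
\int\gamma_t(d^2{\bf q})\,\big(q^{1/2}+q^{7/4}\big)\le K\, .
\label{eq:class}
\end{equation}
The constant $K$ is finite but arbitrarily large. The Yukawa rate, $\propto(q^2+\mu^2)^{-2}$ \cite{GW}, and the hard-thermal-loop (HTL) rate, $\propto[q^2(q^2+\mu^2)]^{-1}$ \cite{AGZ}, satisfy (\ref{eq:class}) with their Coulomb tails and with any bounded time-dependent parameters. The dipole potential and the broadening factor are
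\begin{equation}
v(u,t)=\int\gamma_t(d^2{\bf q})\,[1-J_0(qr)]\, ,\qquad
S(u,t)=\exp\Big\{-\int_t^1ds\,v(u,s)\Big\}\, .
\label{eq:v}
\end{equation}
We also allow {\it harmonic} media, $v=\hat q(t)u/4$ with $0\le\hat q\le K$. A convenient unknown is
\begin{equation}
a(u,t)=-\partial_u\ln S=\int_t^1ds\,\partial_uv(u,s)\, .
\label{eq:a}
\end{equation}
In a harmonic medium $4a=\int_t^1ds\,\hat q$ is the broadening still to be acquired after time $t$. In general $a$ fixes $v=-\partial_t\int_0^u du'\,a$, and hence $\gamma_t$ by Fourier inversion, for almost every $t$.

Below, $c$ denotes constants which depend only on $K$ and on the size $\xi_0$ of the region introduced in Section \ref{sec:results}. From $|J_0(y)|,|J_1(y)|\le y^{-1/2}$ and $|J_1(y)|\le y$ we have
\begin{equation}
|\partial_uv|,\ |a|\ \le\ c\,u^{-\beta}\qquad\mbox{for}\quad 1/8\le\beta\le3/4\, .
\label{eq:vbound}
\end{equation}
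For harmonic media this and the other bounds at fixed $u$ hold with an extra polynomial in $u$. We do not write it, since it affects none of the arguments.

\subsection{The spectrum}

Put $p=-i\omega/2$ and let ${\cal K}({\bf x},t;{\bf y},s)$ be the propagator of $\partial_t\psi=(\nabla^2/4p-v)\psi$. The soft-gluon spectrum is \cite{Wiedemann,AAD}
\begin{equation}
\omega\frac{dI}{d\omega d^2{\bf k}}=\frac{\alpha_sC_R}{(2\pi)^2\omega^2}\,2\re\int_0^\infty\! dt\int_0^t\! ds\int d^2{\bf x}\,e^{-i{\bf k\cdot x}}\,S(u,t)\,\nabla_{\bf x}\cdot\nabla_{\bf y}{\cal K}({\bf x},t;{\bf y},s)\Big|_{{\bf y}=0}\, .
\label{eq:bdmps}
\end{equation}
Real energies are reached from $\re p>0$, and Fourier transforms are taken in the sense of distributions. The gluon wave function $f$ is defined by
\begin{equation}
\frac{\bf x}{u}\,f(u,t)=\frac{\pi}{2p}\int_0^tds\,\nabla_{\bf y}{\cal K}({\bf x},t;{\bf y},s)\Big|_{{\bf y}=0}\, .
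\label{eq:f}
\end{equation}
For $u>0$ it obeys $\partial_tf=(u/p)\partial_u^2f-vf$, and in the vacuum $f=e^{-pu/t}$. In terms of $g=Sf$ and $j=-S\,\partial_uf/p$ this equation becomes
\begin{equation}
\partial_tg+u(\partial_u+a)j=0\, ,\qquad p\,j+(\partial_u+a)g=0\, .
\label{eq:system}
\end{equation}

We split (\ref{eq:bdmps}) into the usual three regions \cite{Salgado}. The region $s>1$ gives the vacuum spectrum, which is subtracted. For $t<1$ we use $\nabla\cdot({\bf x}f/u)=2\partial_uf+2\pi\delta^2({\bf x})$, and the last term drops out of the real part. For $s<1<t$ the propagation after $t=1$ is free and the $t$ integral gives $4p/k^2$. The medium-induced spectrum $\I=\omega\,dI^{\rm med}/d\omega d^2{\bf k}$ is therefore
\begin{equation}
\I(\omega,{\bf k})=\frac{2\alpha_sC_R}{\pi}\,\re\int\frac{d^2{\bf x}}{(2\pi)^2}\,e^{-i{\bf k\cdot x}}D\, ,\qquad
D=\int_0^1dt\,j-\int_u^\infty\frac{du'}{u'}f(u',1)\, .
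\label{eq:D}
\end{equation}
Only the gradient of $D$ will be needed. By the first of Eqs.~(\ref{eq:system}), $-\int_0^1dt\,\partial_uj=f(u,1)/u+\int_0^1dt\,aj$. The boundary term cancels against the second term of $D$, so that
\begin{equation}
M(u,p)\equiv-\partial_uD=\int_0^1dt\,a\,j\, ,\qquad
\re M=\frac{\pi}{4\alpha_sC_R\,r}\int d^2{\bf k}\,kJ_1(kr)\,\I(\omega,{\bf k})\, .
\label{eq:M}
\end{equation}

\section{The medium from the spectrum}
\label{sec:results}

Define the following linear transform of the spectrum,
\begin{equation}
T(u,t)=\frac{r}{4\alpha_sC_R\,t}\int_0^\infty d\omega\,\Big[\cos\frac{\omega r^2}{2t}-1\Big]\int d^2{\bf k}\,kJ_1(kr)\,\I(\omega,{\bf k})\, ,
\label{eq:T}
\end{equation}
where the $\omega$ integral carries a Gaussian cut-off which is removed at the end. For an arbitrary $\xi_0>0$, let $\D$ be the region $0<t<1$, $0<u<\xi_0t$, and let
\begin{equation}
\|F\|_\Lambda^2=\int_\D dt\,\frac{du}{\sqrt u}\,e^{-2\Lambda u/t}\,F(u,t)^2\, .
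\label{eq:norm}
\end{equation}
For each $\Lambda\ge0$ this is equivalent to the ordinary norm of $L^2(\D,dr\,dt)$. We shall prove four results.

\begin{enumerate}

\item {\it Linear inversion.} At first order in opacity $T=a$ exactly. To all orders, and for $\xi_0\le1$,
\begin{equation}
\|T-a\|_0\le c(K)\,\xi_0^{5/8}\,\|1\|_0\, .
\label{eq:linear}
\end{equation}
Since (\ref{eq:T}) is linear, the same holds for a spectrum averaged over paths, with $a$ replaced by its average.

\item {\it Uniqueness and stability.} For every $K$ and $\xi_0$ there are $\Lambda$ and $A_0>0$ such that any two media satisfy
\begin{equation}
\frac{A_0}{2}\,\|a_1-a_2\|_\Lambda\le\|T_1-T_2\|_\Lambda\le\frac32\,\|a_1-a_2\|_\Lambda\, .
\label{eq:stab}
\end{equation}
Also, whenever the right-hand side is finite,
\begin{equation}
\int_\D dr\,dt\,(a_1-a_2)^2\le\frac{c}{(\alpha_sC_R)^2}\int_0^\infty d\omega\int d^2{\bf k}\,k^3\,(\I_1-\I_2)^2\, .
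\label{eq:stab2}
\end{equation}
As $\xi_0$ is arbitrary, {\it two media with the same spectrum have the same potential, and hence the same collision kernel, at almost all times}. In particular, no replacement of a medium by a different static or power-law one can be exact for $\I$.

\item {\it Reconstruction.} Let $T^{\rm obs}$ differ from the true $T$ by at most $\delta$ in the norm of (\ref{eq:stab}). Let $\Pi$ be the nearest-point projection, in this norm, onto the functions $a$ allowed by (\ref{eq:class}), or by $0\le\hat q\le K$ for a harmonic medium. Starting from the vacuum, $a^{(0)}=0$, iterate
\begin{equation}
a^{(m+1)}=\Pi\left[a^{(m)}+\frac{T^{\rm obs}-T[a^{(m)}]}{A[a^{(m)}]}\right]\, ,
\label{eq:iter}
\end{equation}
where the attenuation factor is
\begin{equation}
A=S\,\varphi_0\, ,\qquad\varphi_0(u,t)=\exp\Big\{-\int_0^tds\,v(us^2/t^2,s)\Big\}\, .
\label{eq:A}
\end{equation}
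Then $\|a^{(m)}-a\|_\Lambda\le2^{-m}\|a\|_\Lambda+2\delta/A_0$.

\item {\it Limited kinematics.} For uniqueness it is enough that the spectra agree for $\omega>\omega_0$ and $k_1<k<k_2$, with any $\omega_0$ and any $0\le k_1<k_2$. This window can lie entirely inside the physical region $k\ll\omega$. If both media are harmonic, or have kernels which are positive superpositions of Gaussians (as the Yukawa and HTL ones are), any non-empty open set in $(\omega,k)$ is enough.

\end{enumerate}

\section{The gluon wave function in matter}

Write $f=e^{-pu/t}\varphi$. In the next two subsections we show that, for $\re p\ge0$, $p\ne0$,
\begin{equation}
|\varphi-1|\le c\,t\,u^{1/4}\, ,\qquad
|\varphi-\varphi_0|\le c\,t\,u^{1/4}|p|^{-5/8}\, ,\qquad
|\partial_u\varphi|\le c\,t\,u^{-1/4}\, ,
\label{eq:phibounds}
\end{equation}
and that $\partial_u\varphi\to0$ when $p\to0$ along the positive axis. The formulas obtained also show that $\varphi$ and $\partial_u\varphi$ are analytic for $\re p>0$ and continuous up to the imaginary axis, $p\neq0$.

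\subsection{The sum over scatterings}

Singling out the first interaction in (\ref{eq:f}) gives
\begin{equation}
\frac{\bf x}{u}f=\frac{\bf x}{u}e^{-pu/t}-\int_0^tds\int d^2{\bf y}\,{\cal K}({\bf x},t;{\bf y},s)\,\frac{\bf y}{y^2}\,v(y^2,s)\,e^{-py^2/s}\, .
\label{eq:dyson}
\end{equation}
Let $\Sigma_s(q_0)$ be the rate of transfers larger than $q_0$. Using $1-J_0(qy)=y\int_0^qdq_0\,J_1(q_0y)$,
\[
\frac{\bf y}{y^2}\,v=\int_0^\infty dq_0\,\Sigma_s(q_0)\,\big\langle-i\hat{\bf q}_0\,e^{i{\bf q}_0\cdot{\bf y}}\big\rangle\, ,
\]
with an average over the direction $\hat{\bf q}_0$. So we have to propagate a Gaussian times a plane wave.

The free equation has the solutions $t^{-1}\exp\{-pu/t+i{\bf w\cdot x}/t+w^2/4pt\}$, for any constant ${\bf w}$. By (\ref{eq:v}), the potential amounts to multiplying by $e^{i{\bf q}_i\cdot{\bf x}}$ at times $t_i$ and averaging over a Poisson distribution of these kicks with rate $\gamma_t$. Each kick adds $t_i{\bf q}_i$ to ${\bf w}$. Hence ${\cal K}$ maps $e^{-py^2/s+i{\bf q}_0\cdot{\bf y}}$ to $(s/t)\,e^{-pu/t}\langle e^{i{\bf l\cdot x}-\Phi/p}\rangle$, where
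\[
{\bf w}(\tau)=s\,{\bf q}_0+\sum_{s<t_i\le\tau}t_i{\bf q}_i\, ,\qquad
{\bf l}=\frac{{\bf w}(t)}{t}\, ,\qquad
\Phi=\int_s^td\tau\,\frac{w(\tau)^2}{4\tau^2}\, .
\]
The sum $P=\sum_{i\ge1}q_i$ has mean at most $K$. The formula therefore extends to an infinite total rate by removing a cut-off on small $q$. Averaging over a common rotation of all momenta, with $\theta$ the angle between ${\bf q}_0$ and ${\bf l}$, we find
\begin{equation}
\varphi=1-\int d\nu\,\cos\theta\;rJ_1(lr)\,e^{-\Phi/p}\, ,\qquad
\int d\nu\,(\cdots)\equiv\int_0^tds\,\frac st\int_0^\infty dq_0\,\Sigma_s(q_0)\,\langle\cdots\rangle\, .
\label{eq:phi}
\end{equation}
Without the factor $e^{-\Phi/p}$ the Poisson average is $\exp\{-\int_s^td\tau\,v(u\tau^2/t^2,\tau)\}$. The integrand is then a total derivative in $s$, and (\ref{eq:phi}) reduces to $\varphi_0$.

To bound (\ref{eq:phi}), note that $l\le q_0+P$ and $\Phi\le(q_0+P)^2/4$. For a Poisson sum,
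\[
\langle P^{5/4}\rangle=\int_s^t d\tau\int\gamma_\tau(d^2{\bf q})\,q\,\langle(q+P)^{1/4}\rangle\le K+K^{5/4}\, .
\]
Also $l\ge(s/t)\,q_0|\sin\chi|$, where $\chi$ is the angle between ${\bf q}_0$ and $\sum t_i{\bf q}_i$. At fixed kicks, the average of $l^{-1/2}$ over $\hat{\bf q}_0$ is thus at most $c\,(t/sq_0)^{1/2}$. With (\ref{eq:class}) this gives
\[
\int d\nu\,\Big[l^{1/2}+l^{-1/2}\big(1+\Phi^{5/8}\big)\Big]\le c\int_0^tds\int_0^\infty dq_0\,\Sigma_s(q_0)\big(q_0^{-1/2}+q_0^{3/4}\big)\le c\,t\, .
\]
The three bounds (\ref{eq:phibounds}) now follow from
\[
|rJ_1(lr)|\le\sqrt{r/l}\, ,\qquad|1-e^{-\Phi/p}|\le2\,(\Phi/|p|)^{5/8}\, ,\qquad|\partial_u[rJ_1(lr)]|=\tfrac12\,l\,|J_0(lr)|\le\sqrt{l/r}\, .
\]
The limit $p\to0$ follows by dominated convergence, since $\Phi>0$.

\subsection{The harmonic approximation}

Here the propagator is Gaussian \cite{Arnold} and $f=e^{-u\zeta}$, with $\zeta=p\,\dot h/h$, $\ddot h=\hat q\,h/4p$, $h(0)=0$ and $\dot h(0)=1$. Multiplying the equation for $h$ by $\bar h$ and integrating,
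\begin{equation}
\zeta\,|h(t)|^2=p\int_0^tds\,|\dot h|^2+\frac14\int_0^tds\,\hat q\,|h|^2\, ,\qquad\int_0^tds\,|\dot h|^2\ge\frac{|h(t)|^2}{t}\, .
\label{eq:sector}
\end{equation}
So $Y=\zeta-p/t$ is a combination of $p$ and $1$ with non-negative coefficients, and both $\re Y$ and $\re(Y/p)$ are non-negative. It obeys $\partial_t(t^2Y)=t^2(\hat q/4-Y^2/p)$. Therefore
\[
|Y|\le Y_0\equiv\frac{1}{4t^2}\int_0^tds\,s^2\hat q\le c\,t\, ,\qquad|Y-Y_0|\le c\,t\,\min(1,|p|^{-1})\, ,
\]
and $Y\le\sqrt{Kp}/2$ for $p>0$. Since $\varphi=e^{-uY}$ and $\varphi_0=e^{-uY_0}$, this gives (\ref{eq:phibounds}) and the limit $p\to0$.

\subsection{From the gluon energy to the delay}
\label{sec:delay}

We introduce the {\it delay} $\xi$ by $g=\int d\xi\,e^{-p\xi}\tilde g$, and similarly for the other quantities. We have $g=S\varphi\,e^{-pu/t}$ and $j=S(\varphi/t-\partial_u\varphi/p)\,e^{-pu/t}$. Separating $\varphi_0$ from $\varphi$,
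\begin{equation}
\tilde g=A\,\delta(\xi-u/t)+g_{\rm r}\, ,\qquad\tilde j=\frac At\,\delta(\xi-u/t)+j_{\rm r}\, .
\label{eq:front}
\end{equation}
By (\ref{eq:phibounds}) and the Paley--Wiener theorem, $g_{\rm r}$ and $j_{\rm r}$ are real functions which vanish for $\xi<u/t$. Plancherel's formula on the line $\re p=\Lambda>0$ gives
\begin{equation}
\int d\xi\,e^{-2\Lambda\xi}\,(g_{\rm r}^2+j_{\rm r}^2)\le c\,\big(u^{1/2}\Lambda^{-1/4}+u^{-1/2}\Lambda^{-1}\big)\,e^{-2\Lambda u/t}\, .
\label{eq:tail}
\end{equation}
It follows that $\tilde M$ vanishes for $\xi<u$, while for $\xi>u$
\begin{equation}
\tilde M(u,\xi)=\frac1\xi\,(Aa)(u,u/\xi)+\int_{u/\xi}^1dt\,a\,j_{\rm r}\, .
\label{eq:Mtilde}
\end{equation}

The spectrum provides only $\re M$, but this is sufficient. At fixed $u$, $aS\varphi=(aS)(u,0)+{\cal O}(t)$ uniformly in $p$. Hence $M=(aS)(u,0)E_1(pu)+{\cal O}(1+|p|^{-1})$, with $E_1$ the exponential integral, and $pM={\cal O}(1+|p|)$ on the closed half-plane. Its boundary value is then the Fourier transform of $\partial_\xi\tilde M$, and the imaginary part reads
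\begin{equation}
-\frac\omega2\,\re M=\int_0^\infty d\xi\,\sin\frac{\omega\xi}{2}\;\partial_\xi\tilde M\, .
\label{eq:sine}
\end{equation}
We invert the sine transform and integrate from $\xi=0$, near which $\tilde M$ vanishes. This gives $\pi\tilde M=\int_0^\infty d\omega\,[\cos(\omega\xi/2)-1]\,\re M$, and the Gaussian cut-off converges locally in $L^2(d\xi)$. Comparing with (\ref{eq:M}) and (\ref{eq:T}),
\begin{equation}
T(u,t)=\xi\,\tilde M(u,\xi)\Big|_{\xi=u/t}\, .
\label{eq:TM}
\end{equation}
In the same variables the norm (\ref{eq:norm}) is
\begin{equation}
\|F\|_\Lambda^2=\int_0^{\xi_0}d\xi\,e^{-2\Lambda\xi}\int_0^\xi du\,\sqrt u\;\big[F(u,u/\xi)/\xi\big]^2\, .
\label{eq:norm2}
\end{equation}

Result 1 now follows. At first order we set $A=1$ and $j_{\rm r}=0$ in (\ref{eq:Mtilde}), so $T=a$. In general, (\ref{eq:vbound}) with $\beta=1/8$ gives $|a|(1-A)\le c\,u^{3/4}$. Equation (\ref{eq:tail}) with $\Lambda=1/\xi_0$ gives
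\[
\|T-Aa\|_0^2\le c(K)\int_0^{\xi_0}du\,u^{1/4}\big(u^{1/2}\xi_0^{1/4}+u^{-1/2}\xi_0\big)\le c(K)\,\xi_0^{7/4}\, .
\]
Since $\|1\|_0^2=4\xi_0^{1/2}/3$, we obtain (\ref{eq:linear}).

\section{The comparison of two media}

\subsection{The basic estimate}

For large $\xi_0$ the second term of (\ref{eq:Mtilde}) need not be small. We now show that its {\it variation} is small in the weighted norm. For any two media, with $b=a_1-a_2$, and for all $\Lambda\ge1$,
\begin{equation}
\|T_1-T_2-A_2\,b\|_\Lambda\le c\,\Lambda^{-1/8}\,\|b\|_\Lambda\, ,
\label{eq:key}
\end{equation}
with $c$ independent of $\Lambda$. The right-hand side is finite by (\ref{eq:vbound}). We call $n(\xi)^2$ the inner integral in (\ref{eq:norm2}) for $F=b$, and put $N(\xi)^2=\int_0^\xi d\xi'\,n(\xi')^2$.

{\it i) The equations for the difference}

Integration over time removes the delta functions in (\ref{eq:front}). We therefore define
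\[
G=\int_0^tds\,(g_1-g_2)\, ,\quad H=\int_0^tds\,(j_1-j_2)\, ,\quad B=\int_0^tds\,b\,j_2\, ,\quad C=\int_0^tds\,b\,g_2\, .
\]
For any $F$ which vanishes at $t=0$, integration by parts gives
\[
{\cal R}F\equiv\int_0^tds\,a_1\,\partial_sF=a_1F+\int_0^tds\,(\partial_uv_1)\,F\, .
\]
Subtracting the two copies of (\ref{eq:system}) and integrating from $0$ to $t$,
\begin{equation}
\partial_tG+u\,(\partial_uH+{\cal R}H+B)=0\, ,\qquad p\,H+\partial_uG+{\cal R}G+C=0\, .
\label{eq:diff}
\end{equation}
In the same way, from (\ref{eq:M}),
\begin{equation}
M_1-M_2=(B+{\cal R}H)\big|_{t=1}\, .
\label{eq:dM}
\end{equation}

{\it ii) The sources}

By (\ref{eq:front}), $\tilde B=B_{\rm f}+B_{\rm r}$ and $\tilde C=C_{\rm f}+C_{\rm r}$, where the delta functions contribute
\[
B_{\rm f}=\frac1\xi\,(A_2b)(u,u/\xi)\,\Theta(\xi t-u)\, ,\qquad C_{\rm f}=\frac u\xi\,B_{\rm f}\, .
\]
Since $u\le\xi$ and $A_2\le1$,
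\begin{equation}
\int du\,u\,B_{\rm f}^2\le\xi^{1/2}n(\xi)^2\, ,\qquad\int du\,C_{\rm f}^2\le\xi^{-1/2}n(\xi)^2\, .
\label{eq:srcf}
\end{equation}
For the regular parts take $\xi\le\xi_1\le\xi_0$. Only times $s\ge u/\xi_1$ then contribute. We apply the Cauchy--Schwarz inequality in $s$ and then (\ref{eq:tail}), whose bracket is at most $c\,u^{-1/2}\Lambda^{-1/4}$ for $u\le\xi_0$ and $\Lambda\ge1$. For every $t$ this yields
\begin{equation}
\int_0^{\xi_1}d\xi\,e^{-2\Lambda\xi}\int du\,(B_{\rm r}^2+C_{\rm r}^2)\le c\,\Lambda^{-1/4}\int_0^{\xi_1}d\xi\,e^{-2\Lambda\xi}\,n(\xi)^2\, .
\label{eq:srcr}
\end{equation}
At fixed $\xi$ we use the norm $|F|_*^2=\int_0^1dt\,e^{-2t}\int_0^\infty du\,F^2$. Equation (\ref{eq:srcf}), together with (\ref{eq:srcr}) at $\Lambda=1$, gives for $\xi\le\xi_0$
\begin{equation}
\Big(\int_0^\xi d\xi'\,|\sqrt u\,\tilde B|_*^2\Big)^{1/2}+\int_0^\xi d\xi'\,|\tilde C|_*\le c\,N(\xi)\, .
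\label{eq:src}
\end{equation}
For $C_{\rm f}$ we have used that $\xi^{-1/4}$ is square integrable at the origin.

{\it iii) The energy balance}

We first make the fields smooth in $\xi$. Integrating (\ref{eq:vbound}) and the last of (\ref{eq:phibounds}) over $u$ gives $|S\varphi-1|\le c\,u^{3/4}$. Uniformly for $\re p\ge1$ we then have
\begin{equation}
|G|,\,|\partial_tG|\le c\,u^{3/4}e^{-u/2}\, ,\qquad|H|,\,|C|\le c\,u^{-1/4}e^{-u/2}\, ,\qquad|B|\le c\,u^{-1/2}e^{-u/2}\, .
\label{eq:apriori}
\end{equation}
By (\ref{eq:diff}), $G$ and $H$ are continuously differentiable in $u>0$. We convolve $\tilde G,\tilde H,\tilde B,\tilde C$ in $\xi$ with a smooth non-negative function of unit integral supported in $[0,\epsilon]$, and keep the same names. The new fields are smooth in $\xi$, obey (\ref{eq:apriori}) with $\epsilon$-dependent constants, and vanish for $u>\xi$. They satisfy (\ref{eq:diff}) with $p$ replaced by $\partial_\xi$. The convolution does not increase the left-hand side of (\ref{eq:src}).

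Multiply the two equations by $2\tilde G/u$ and $2\tilde H$, respectively, and add them:
\[
\partial_t\frac{\tilde G^2}{u}+\partial_\xi\tilde H^2+2\,\partial_u(\tilde G\tilde H)=-2\tilde G\,({\cal R}\tilde H+\tilde B)-2\tilde H\,({\cal R}\tilde G+\tilde C)\, .
\]
Now integrate with $e^{-2t}dt\,du$. The third term gives zero by (\ref{eq:apriori}). The first gives at least $2z^2$, where $z=|\tilde G/\sqrt u|_*$, because $\tilde G=0$ at $t=0$. By (\ref{eq:vbound}) with $\beta=1/2$, the operator $\sqrt u\,{\cal R}$ is bounded in the norm $|\cdot|_*$. Therefore
\[
\frac{d}{d\xi}|\tilde H|_*^2\le-2z^2+c\,z\,|\tilde H|_*+2z\,|\sqrt u\,\tilde B|_*+2|\tilde H|_*|\tilde C|_*
\le c\,|\tilde H|_*^2+|\sqrt u\,\tilde B|_*^2+2|\tilde H|_*|\tilde C|_*\, .
\]
Since $\tilde H=0$ at $\xi=0$, Gr\"onwall's inequality and (\ref{eq:src}) give $|\tilde H|_*\le c\,N(\xi)$, with $c$ independent of $\epsilon$.

At $t=1$ we have $a_1=0$, so ${\cal R}\tilde H=\int_0^1ds\,(\partial_uv_1)\tilde H$. Using (\ref{eq:vbound}) with $\beta=1/4$,
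\begin{equation}
\int_0^{\xi_0}d\xi\,e^{-2\Lambda\xi}\int du\,\sqrt u\,({\cal R}\tilde H)^2\big|_{t=1}\le c\int_0^{\xi_0}d\xi\,e^{-2\Lambda\xi}N(\xi)^2\le\frac{c}{2\Lambda}\,\|b\|_\Lambda^2\, .
\label{eq:RH}
\end{equation}
By Fatou's lemma the bound survives the limit $\epsilon\to0$.

Finally we insert (\ref{eq:dM}) in (\ref{eq:TM}). The term $B_{\rm f}$ gives exactly $A_2b$. The term $B_{\rm r}$ is bounded by (\ref{eq:srcr}) with $\xi_1=\xi_0$, and the last term by (\ref{eq:RH}). This proves (\ref{eq:key}).

\subsection{Uniqueness, stability and reconstruction}

The potential is bounded for $u\le\xi_0$. Hence $A_0\le A\le1$ on $\D$, for some $A_0>0$ depending only on $K$ and $\xi_0$. Choose $\Lambda$ so large that $c\,\Lambda^{-1/8}\le A_0/2$ in (\ref{eq:key}). The triangle inequality then gives (\ref{eq:stab}).

To obtain (\ref{eq:stab2}), let $\Delta M=M_1-M_2$. By (\ref{eq:D}), the Fourier transform of ${\bf x}\,\re\Delta M$ is a constant times ${\bf k}\,(\I_1-\I_2)/\alpha_sC_R$. Kato's inequality \cite{Herbst} states that $\int d^2{\bf x}\,|F|^2/r\le{\rm const}\int d^2{\bf k}\,k\,|\hat F|^2$. It gives
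\[
\int_0^\infty du\,\sqrt u\int_0^\infty d\omega\,(\re\Delta M)^2\le\frac{\rm const}{(\alpha_sC_R)^2}\int_0^\infty d\omega\int d^2{\bf k}\,k^3(\I_1-\I_2)^2\, .
\]
So $\re\Delta M$ is square integrable in $\omega$ for almost every $u$. By (\ref{eq:sine}), $\Delta\tilde M$ equals its cosine transform plus a constant. This constant is the limit of $p\,\Delta M$ as $p\to0^+$, which vanishes because $\partial_u\varphi\to0$. Thus $\pi\int d\xi\,(\Delta\tilde M)^2=\int_0^\infty d\omega\,(\re\Delta M)^2$. With (\ref{eq:TM}), (\ref{eq:norm2}) and (\ref{eq:stab}) this completes Result 2.

For Result 3 we need the allowed functions $a$ to form a closed convex set. They form a convex set because $a$ is linear in $\gamma$. By (\ref{eq:class}), the measures $q\,\gamma_t(d^2{\bf q})\,dt$ have bounded mass and are tight on $0<q<\infty$. Any sequence of them thus has a weakly convergent subsequence, whose limit again obeys (\ref{eq:class}) for almost every $t$. Along this subsequence $a=(2r)^{-1}\int_t^1ds\int\gamma_s\,qJ_1(qr)$ converges pointwise, so the set is closed. For harmonic media one uses weak-$*$ compactness of $\{0\le\hat q\le K\}$.

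The projection $\Pi$ therefore exists, fixes the true $a$, and does not increase distances. Equations (\ref{eq:A}) and (\ref{eq:key}) show that $A$ and $T$ on $\D$ depend only on $a$ on $\D$, so (\ref{eq:iter}) is well defined. Applying (\ref{eq:key}) with $a_1=a$ and $a_2=a^{(m)}$,
\[
\|a^{(m+1)}-a\|_\Lambda\le\frac{1}{A_0}\Big(\|T_1-T_2-A_2b\|_\Lambda+\delta\Big)\le\frac12\,\|a^{(m)}-a\|_\Lambda+\frac{\delta}{A_0}\, .
\]
Result 3 follows by induction.

\section{How much of the spectrum is needed}

\subsection{Limited kinematical windows}

{\it i) General kernels}

Let $\phi(\omega)$ be a smooth function with compact support in $\omega>\omega_0$, whose Fourier transform is ${\cal O}(\exp\{-|\xi|^{2/3}\})$. Such Gevrey functions are dense among the test functions. We have
\[
\int d\omega\,\phi\;\re M=\int_u^\infty d\xi\,\tilde M(u,\xi)\int d\omega\,\phi(\omega)\cos\frac{\omega\xi}{2}\, .
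\]
By (\ref{eq:Mtilde}), and (\ref{eq:tail}) with $\Lambda=1/\xi$, the $L^2$ norm of $\tilde M$ on $[u,\xi]$ grows at most like a power of $u$ and $\xi$. The right-hand side is therefore ${\cal O}(\exp\{-r^{4/3}/2\})$ at large $r$, and $\int d\omega\,\phi\,{\bf k}\,\I$ is an entire function of ${\bf k}$.

If two spectra agree for $\omega>\omega_0$ and $k_1<k<k_2$, it follows that $\re\Delta M=0$ for all $u$ and all $\omega>\omega_0$. By (\ref{eq:sine}), the odd extension of $\partial_\xi\Delta\tilde M$ then has a compactly supported Fourier transform, so it is entire in $\xi$. It vanishes for $|\xi|<u$, and hence everywhere. Thus $T_1=T_2$, and Result 2 applies.

{\it ii) Superpositions of Gaussians}

Suppose that $v=\int\rho_t(dm)\,(1-e^{-mu})$ with $\rho_t\ge0$. The Yukawa and HTL kernels are of this type, since
\[
\frac{1}{(q^2+\mu^2)^2}=\int_0^\infty d\lambda\,\lambda\,e^{-\lambda(q^2+\mu^2)}\, ,\qquad
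\frac{\mu^2}{q^2(q^2+\mu^2)}=\int_0^\infty d\lambda\,\big(1-e^{-\lambda\mu^2}\big)e^{-\lambda q^2}\, .
\]
We use the representation of Ref.~\cite{Poisson}. Along any path, $\exp\{-\int dt\,v\}$ is the average of the harmonic expression with $\hat q=4\sum_im_i\delta(t-t_i)$, where the points $(t_i,m_i)$ are Poisson distributed with intensity $\rho_t(dm)\,dt$. This is the generating functional of the Poisson process. It also holds for infinitely many points, since a finite $v$ makes $\sum m_i$ finite with probability one. With $V(t)=\sum_{t_i>t}m_i$, the Gaussian integrals in (\ref{eq:D}) give
\begin{equation}
\int\frac{d^2{\bf x}}{(2\pi)^2}\,e^{-i{\bf k\cdot x}}D=\left\langle\int_0^1dt\,\frac{\zeta\,e^{-k^2/4(\zeta+V)}}{4\pi p\,(\zeta+V)}-\frac{1-e^{-k^2/4\zeta(1)}}{\pi k^2}\right\rangle\, .
\label{eq:gauss}
\end{equation}
For a harmonic medium there is no average and $V=\frac14\int_t^1ds\,\hat q$.

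Equation (\ref{eq:sector}) holds for every $p$ with $\vartheta=\arg p\in(-\pi,\pi)$. Projecting it on the direction $e^{i\vartheta/2}$ gives $|\zeta+V|\ge\cos(\vartheta/2)\max(|p|,|\zeta|)$. So the quantity averaged in (\ref{eq:gauss}) is bounded on compact sets of $(p,k^2)$, uniformly in the configuration. The average is then analytic in the cut $p$ plane and entire in $k^2$. Hence $\I$ is real analytic for $\omega>0$, and is fixed by its values on any non-empty open set. This completes Result 4.

\subsection{The energy spectrum alone}

The dependence on ${\bf k}$ cannot be dropped altogether. For a harmonic medium the spectrum integrated over all ${\bf k}$ is $(2\alpha_sC_R/\pi)\ln|\dot h(L)|$ \cite{Arnold}, where we restore $L$. Iterating the equation for $h$,
\[
\dot h(L)=\sum_{m\ge0}(4p)^{-m}\int_{0<s_1<t_1<\dots<s_m<t_m<L}\ \prod_{i=1}^m ds_i\;\hat q(t_i)\,dt_i\, .
\]
For $\hat q>0$ on $[0,L]$ and any constant $q_*>0$, define $t'=q_*^{-1}\int_t^Lds\,\hat q$ and a new profile $\hat q_{\rm d}(t')=q_*^2/\hat q(t)$. This is the classical duality of vibrating strings \cite{KK}. It reverses the order of the points and exchanges the two measures, so each term of the series is unchanged. For example, with $\lambda=\ln(1+L/t_0)$ and $q_*=\hat q_0t_0\lambda/L$, it relates a Bjorken profile to an exponential one of the same length,
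\begin{equation}
\hat q(t)=\frac{\hat q_0\,t_0}{t+t_0}\, ,\qquad
\hat q_{\rm d}(t)=\hat q_0\,\lambda^2\,\frac{t_0(L+t_0)}{L^2}\,e^{-\lambda t/L}\, ,\qquad0<t<L\, .
\end{equation}
Without a kinematical cut these two media have identical energy spectra, and so identical quenching weights. By Result 2 their double-differential spectra differ.

\subsection{Heuristic discussion}

A gluon which leaves the hard vertex and reaches a transverse distance $r$ at time $t$ lags behind the parton by $r^2/2t=\xi/2$. The Bessel transform in (\ref{eq:T}) selects $r$ and the cosine transform selects the lag, so together they select a time along the path. Rescattering can only increase the lag. The data at delay $\xi$ thus contain a direct image of the surface $r^2=\xi t$, attenuated by $A$, plus a background generated by smaller delays. The weight in (\ref{eq:norm}) expresses the fact that this background can be removed layer by layer.

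The picture also suggests the practical limits. Gluon energies up to $\omega_{\max}$ should resolve times $\Delta t\sim2t^2/(\omega_{\max}r^2)$. In a harmonic medium $A$ falls exponentially once $\xi\omega_c\gg1$, with $\omega_c=\hat qL^2/2$, so large dipoles in an opaque medium require precise data. Accordingly, our constants deteriorate quickly with $K$ and $\xi_0$, and we have not optimized them. Result 4 relies on analytic continuation and carries no stability bound. Finally, all the results concern the leading-order soft spectrum (\ref{eq:bdmps}) at known coupling, and Results 2--4 refer to a single path. Extracting this spectrum from measured jets is a separate problem.

\end{document}
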